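# Pooling tail dependence across many sites: dimension-free inference and the price of unknown margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimates of tail dependence are routinely averaged over many sites, each with its own unknown marginal distribution. We determine how much such pooling can achieve. Let $n$ be the sample size, $N$ the effective number of sites, $\alpha$ the second-order exponent and $\beta\ge2$ the smoothness of the stable tail dependence function. With known margins, the minimax rate is $(nN)^{-\alpha/(2\alpha+1)}$. With unknown margins, we show that it is
$$(nN)^{-\alpha/(2\alpha+1)}+\{n\log(eN)\}^{-\alpha\beta/(2\alpha+\beta)},$$
apart from a logarithmic gap near the point where the two terms cross. Unknown margins therefore cost nothing up to a critical number of sites, and further sites help only logarithmically. This holds even if the pooled pairs are independent and have the same copula, and a similar barrier persists in one-parameter models. Below the critical number, the pooled empirical stable tail dependence function can already be too biased for inference. We construct a rank-based replacement with a linearization whose constants do not depend on the dimension. It yields confidence intervals at nearly the optimal rate under unknown spatial dependence. All conditions are verified for Brown–Resnick fields.

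*MSC classification.* Primary 62G32, 62G20; secondary 62C20.

*Keywords.* Extreme value statistics, high-dimensional statistics, incidental parameters, minimax rate, ranks, tail dependence.

## 1. Introduction

Statistical statements about joint extremes rest on few observations. From a record of length $n$, tail dependence is estimated from the $k\ll n$ largest values of each variable. The data are usually replaced by ranks, so that the margins need not be modeled. For a single pair of variables the stochastic error is of order $k^{-1/2}$. If the tail limit is approached at polynomial speed $\alpha$, the best possible rate is $n^{-\alpha/(2\alpha+1)}$ (Drees and Huang, 1998).

High-dimensional data suggest a remedy. When many pairs of sites have the same or similar tail dependence, their estimates can be averaged. Binned extremograms, pairwise M-estimators and composite likelihoods all borrow strength in this way. However, each additional site brings another unknown marginal distribution. In fixed dimension this does not affect the rate, and ranks may even outperform the true margins (Bücher, 2014).

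Existing theory does not tell us whether this remains so when many sites are pooled. The pairwise estimators of Einmahl et al. (2016) and Lalancette, Engelke and Volgushev (2021) are studied for a fixed number of sites. Limit theory on growing domains (Cho, Davis and Ghosh, 2016; Buhl and Klüppelberg, 2018) uses one marginal distribution for the whole field. The closest work is Bücher, Choi, Effertz and Volgushev (2026), who linearize exponentially many rank-based estimators simultaneously. Each of these converges at rate $k^{-1/2}$, with a remainder of order about $k^{-3/4}$. An average over $N$ effectively independent pairs fluctuates on the scale $(kN)^{-1/2}$, so their bound covers it only for $N=o(\sqrt k)$.

This paper determines how far sites can substitute for record length. The answer has two regimes, separated by
$$N_*=n^{2\alpha(\beta-1)/(2\alpha+\beta)}.$$
For $N\le N_*$, a rank-based estimator attains the rate $(nN)^{-\alpha/(2\alpha+1)}$, which is optimal even with known margins. For $N=o(N_*)$ it supports valid confidence intervals. Beyond $N_*$ the rate saturates: no estimator improves on $(n\log N)^{-\alpha\beta/(2\alpha+\beta)}$, and this bound is attained once $N\ge N_*^{1+\epsilon}$. In the common case $\alpha=1$, the results are as follows.

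| Model | Rate $(nN)^{-1/3}$ holds for | Rate for much larger $N$ |
|---|---|---|
| Known margins | all $N$ | $(nN)^{-1/3}$ |
| Unknown margins, $\beta=2$ | $N\le n^{1/2}$ | $(n\log N)^{-1/2}$ |
| Unknown margins, $\beta=4$ | $N\le n$ | $(n\log N)^{-2/3}$ |
| Unknown margins, one-parameter Marshall–Olkin limit | $N\le n^2$ | $(n\log N)^{-1}$ |

The upper bounds come from ranking the coordinates of an observation against different parts of the sample. The effect of ranking then becomes a known linear smoothing operation, which can be partly inverted. The main lower bound uses two oscillating copulas that nearly turn into one another when a margin is slightly rescaled.

Several ingredients have predecessors. The phenomenon is an incidental parameter problem in the sense of Neyman and Scott (1948). Higher-order corrections for parametric panels are given by Dhaene and Jochmans (2015) and Bonhomme, Jochmans and Weidner (2024). Lower bounds by moment matching, and logarithmic gains by polynomial approximation, are familiar from Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011), Orlitsky, Suresh and Wu (2016) and Wu and Yang (2019). Spatial dependence is handled through the known tensorization of maximal correlation inequalities (Witsenhausen, 1975; Beigi and Gohari, 2018).

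Section 2 describes the setting and the estimators. Section 3 contains the linearization, and Section 4 the resulting confidence intervals. Section 5 gives the minimax rates. Section 6 treats parametric models and Brown–Resnick fields. Proofs are in Appendix A and auxiliary results in Appendix B.

### 1.1. Notation

We write $[d]=\{1,\dots,d\}$ and $|y|$ for the maximum norm of a vector. The $L^s$-norm of a random variable is $\|\cdot\|_s$, and its standard deviation is $\operatorname{sd}$. The total variation norm of a signed measure, or the $L^1$-norm of its density, is $\|\cdot\|$. The total variation distance is half the norm of the difference.

Unless stated otherwise, the positive constants $c,C,k_0,t_0,n_0$ depend only on the quantities $m,x,\alpha,\beta,K$ introduced below. In particular, they never depend on the dimension.

## 2. Pooled tail dependence functions and their empirical counterparts

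Let $X\in\mathbb R^d$ have continuous, unknown marginal distribution functions $F_j$, and put $V_j=1-F_j(X_j)$. We observe $n$ independent copies of $X$, with coordinates $X_{ij}$, and define $V_i=(V_{i1},\dots,V_{id})$ accordingly.

Let $\mathcal I$ be a collection of $p$ subsets of $[d]$, each of cardinality $m\ge2$. For $I=\{j_1<\dots<j_m\}\in\mathcal I$, put
$$D_I(u)=\mathbb P(\exists \ell\in[m]:V_{j_\ell}<u_\ell),\qquad L_I(y)=\lim_{t\downarrow0}t^{-1}D_I(ty).$$
Thus $L_I$ is the stable tail dependence function (STDF) of $X_I$. Fix $x\in(0,1]^m$ and real coefficients $a_I$ with $\sum_I|a_I|=1$. The target is
$$\tau=\sum_{I\in\mathcal I}a_IL_I(x).$$
Examples are a common value of the $L_I(x)$, a regional average, and a contrast between two directions. For $m=2$, the tail correlation is $\chi_I=2-L_I(1,1)$.

Let $\mathcal U=\{y:|y-x|\le\min_\ell x_\ell/2\}$. We use the following conditions, with $\alpha,K>0$, $\beta\ge2$ and $q=\lceil\beta\rceil-1$.

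**(C1)** For all $I\in\mathcal I$ and $u\in[0,1]^m$, we have $|D_I(u)-L_I(u)|\le K|u|^{1+\alpha}$.

**(C2)** On $\mathcal U$, each $L_I$ has partial derivatives up to order $q$ that are bounded by $K$. Those of order $q$ are Hölder continuous with exponent $\beta-q$ and constant $K$.

We impose no model on the dependence between different sets $I$. Instead, we define the *effective number of sites* as the largest $N$ such that
$$\operatorname{Var}\Big(\sum_Ia_If_I(X_I)\Big)\le\frac1N\sum_I|a_I|\operatorname{Var}f_I(X_I)\tag{2.1}$$
for all square-integrable functions $f_I$. It always satisfies $1\le N\le p$. If $|a_I|=1/p$ and $\rho_{II'}$ is the maximal correlation between $X_I$ and $X_{I'}$, then
$$N\ge p\Big/\max_I\sum_{I'}\rho_{II'}.\tag{2.2}$$
In this case $N=p$ under independence, and $N$ is of order $p$ under finite-range dependence.

We next define the estimators. After discarding at most $m$ observations, we may assume that $n=(m+1)\nu$. Split $[n]$ into folds $\mathcal F_0,\dots,\mathcal F_m$ of size $\nu$, indexed modulo $m+1$. For $i\in\mathcal F_b$ and $\ell\in[m]$, define the *cross-rank*
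$$R^{(\ell)}_{ij}=1+\#\{i'\in\mathcal F_{b+\ell}:X_{i'j}>X_{ij}\}.$$
Let $k>0$, and write $t=k/n$ throughout. Given real weights $w_\ell(1),\dots,w_\ell(\nu)$ that sum to one for each $\ell$, put
$$\check L_I=\frac1k\sum_{i=1}^n\Big\{1-\prod_{\ell=1}^m\ \sum_{r<R^{(\ell)}_{ij_\ell}}w_\ell(r)\Big\},\qquad\check\tau=\sum_Ia_I\check L_I.\tag{2.3}$$
If $w_\ell$ is a point mass near $\nu tx_\ell$, then $\check L_I$ is a cross-fitted version of the empirical STDF. Signed weights allow us to cancel the bias caused by ranking.

## 3. Non-asymptotic linearization of pooled estimators

The *polynomial weights* $w_\ell$ are supported on the $q+1$ points
$$r_{\ell,i}=\lceil(\nu+1)tx_\ell+i\sqrt k\rceil,\qquad i=0,\dots,q,$$
and solve the linear system
$$\sum_{i=0}^qw_\ell(r_{\ell,i})\prod_{s=0}^{j-1}\frac{r_{\ell,i}+s}{\nu+1+s}=(tx_\ell)^j,\qquad j=0,\dots,q.\tag{3.1}$$
They do not depend on the data. Define
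$$\psi_I(V)=\mathbf 1(\exists\ell:V_{j_\ell}<tx_\ell)-D_I(tx)-\sum_{\ell=1}^m\partial_\ell L_I(x)\{\mathbf 1(V_{j_\ell}<tx_\ell)-tx_\ell\}$$
and $\psi=\sum_Ia_I\psi_I$.

**Theorem 3.1.** *Assume (C1) and (C2), and let $k\ge k_0$ and $t\le t_0$. Then (3.1) has a unique solution, and the resulting estimator satisfies*
$$|\mathbb E\check\tau-\tau|\le C(k^{-\beta/2}+t^\alpha),\qquad
\operatorname{sd}\Big(\check\tau-\frac1k\sum_{i=1}^n\psi(V_i)\Big)\le\frac{C(k^{-3/4}+t^\alpha)}{\sqrt N}.$$

The function $\psi_I$ is the influence function of the ordinary empirical STDF (Einmahl, Krajina and Segers, 2012). Cross-ranking and signed weights therefore leave the first-order variance unchanged. The random part of the remainder decreases with $N$ at the same speed as the leading term, and the bias due to ranking is of order $k^{-\beta/2}$.

The ordinary estimator does not share the second property. For $m=2$, $x=(1,1)$ and integer $k$, let $k\hat L_I$ count the observations that are among the $k$ largest in at least one coordinate of $I$. Put $\hat\tau=\sum_Ia_I\hat L_I$.

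**Proposition 3.2.** *Assume (C1) and (C2) with $\beta>2$. Let $a_I\ge0$, and let all $L_I$ equal a fixed STDF $L$ with tail correlation $\chi$. If $k\to\infty$ and $kt^\alpha\to0$, then*
$$\mathbb E\hat\tau-\tau=\frac{(1-\chi)\,\partial_{11}L(1,1)+o(1)}k,\qquad\operatorname{Var}\hat\tau\le\frac8{kN}.$$
*If in addition $(1-\chi)\partial_{11}L(1,1)>0$ and $N/k\to\infty$, then $\sqrt{kN}(\hat\tau-\tau)\to\infty$ in probability.*

The positivity condition holds for every nondegenerate Hüsler–Reiss distribution. When $N/k\to\infty$, an interval centered at $\hat\tau$ and based on its true standard deviation then has coverage tending to zero.

## 4. Gaussian approximations and confidence intervals

Let $\sigma^2=t^{-1}\operatorname{Var}\psi(V)$, which is at most $C/N$ by (2.1). Put
$$\varepsilon_1=\frac{\mathbb E|\psi(V)|^3}{\sqrt n\,\{\operatorname{Var}\psi(V)\}^{3/2}},\qquad
\varepsilon_2=k^{-1/4}+\sqrt{kN}\,(k^{-\beta/2}+t^\alpha).$$

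**Theorem 4.1.** *Under the conditions of Theorem 3.1, suppose that $\sigma^2\ge\sigma_0^2/N$ for some $\sigma_0>0$. With $\Phi$ the standard normal distribution function,*
$$\sup_{z\in\mathbb R}\Big|\mathbb P\big(\sqrt k(\check\tau-\tau)/\sigma\le z\big)-\Phi(z)\Big|\le C\big\{\varepsilon_1+(\varepsilon_2/\sigma_0)^{2/3}\big\}.$$

The spatial dependence enters $\sigma$, but it need not be estimated. We use batch means, as in Ibragimov and Müller (2010). Split the sample into $G\ge2$ batches of equal size, and compute $\check\tau$ on each batch with $k/G$ in place of $k$. Let $\bar\tau$ and $s_G$ be the sample mean and standard deviation of the $G$ estimates.

**Corollary 4.2.** *Consider a sequence of models that satisfy the conditions of Theorem 4.1 with fixed $m,x,\alpha,\beta,K,\sigma_0$, and fix $G$. If $t,\varepsilon_1,\varepsilon_2\to0$, then $\sqrt G(\bar\tau-\tau)/s_G$ converges to Student's distribution with $G-1$ degrees of freedom. The corresponding confidence intervals have length $O_{\mathbb P}((kN)^{-1/2})$.*

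**Remark 4.3** (On the conditions). The conditions on $\sigma$ and $\varepsilon_1$ concern only the linear term. They are verified for a spatial model in Section 6.2. The condition $\varepsilon_2\to0$ means that
$$N^{1/(\beta-1)}\ll k\ll(n^{2\alpha}/N)^{1/(2\alpha+1)}.$$
Such a $k$ exists exactly when $N=o(N_*)$. The number $p$ of pooled margins is not otherwise restricted.

## 5. Minimax rates and the price of unknown margins

We now show that the threshold $N_*$ belongs to the problem rather than to our estimator. Put
$$\gamma=\frac{\alpha\beta}{2\alpha+\beta},\qquad\zeta=\frac\alpha{4\alpha+2\beta}.$$

**Theorem 5.1** (Upper bound). *Let $n\ge n_0$ and $1\le N\le\exp(n^\zeta)$. There are deterministic choices of $k$ and of the weights in (2.3) such that*
$$\|\check\tau-\tau\|_2\le C\Big[(nN)^{-\alpha/(2\alpha+1)}+\{n\log(e+N/N_*)\}^{-\gamma}\Big]$$
*whenever (C1) and (C2) hold and the effective number of sites is at least $N$.*

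The lower bound holds in a setting that is as favorable to pooling as possible. Let $m=2$, $x=(1,1)$ and $a_I=1/p$. Let $\mathcal P_p$ consist of the distributions of $p$ independent pairs that have continuous margins and *one common copula* satisfying (C1) and (C2). In this class $N=p$, and $2-\tau$ is the common tail correlation.

**Theorem 5.2** (Lower bound). *Let $K$ be sufficiently large, depending on $\alpha$ and $\beta$. For $n\ge n_0$ and $1\le p\le\exp(n^\zeta)$,*
$$\inf_{\tilde\tau}\sup_{P\in\mathcal P_p}P\Big(|\tilde\tau-\tau|\ge c\big[(np)^{-\alpha/(2\alpha+1)}+\{n\log(ep)\}^{-\gamma}\big]\Big)\ge\frac14.$$
*The infimum is over all estimators, whether or not they are based on ranks.*

The second term is due entirely to the margins.

**Proposition 5.3** (Known margins). *If the $F_j$ are known and (C1) holds, some estimator has $L^2$-error at most $C(nN)^{-\alpha/(2\alpha+1)}$, for all $N\ge1$. For $K$ and $n$ as in Theorem 5.2, this rate is optimal over the members of $\mathcal P_p$ with given margins.*

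**Remark 5.4** (On sharpness and scope). Theorems 5.1 and 5.2 agree up to constants for $N\le N_*$, and for $N\ge N_*^{1+\epsilon}$ with any fixed $\epsilon>0$. In between, they differ by at most a factor of order $(\log n)^\gamma$. The rate with known margins is unattainable once $N/N_*$ exceeds a fixed power of $\log n$. The tuning in Theorem 5.1 uses $\alpha$, $\beta$ and $N$, and we do not address adaptation to these quantities.

## 6. Applications

### 6.1. Parametric models for tail dependence

A parametric model for the STDF might be expected to remove the saturation. In general it only delays it. Let $a_I\ge0$, and replace (C2) by the following condition.

**(C3)** All $L_I$ equal $L(\cdot;\theta)$ for one unknown $\theta$ in a compact interval. For $\theta<\theta'$, the difference $L(y;\theta)-L(y;\theta')$ is nonnegative for all $y$ and is at least $(\theta'-\theta)/K$ on $\mathcal U$.

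No differentiability is required. The condition holds for the bivariate Hüsler–Reiss family, parametrized by $\chi$ in a compact subinterval of $(0,1)$. It also holds for the Marshall–Olkin family
$$L(y;\theta)=y_1+y_2-\theta(y_1\wedge y_2),\qquad\theta\in[1/4,3/4].\tag{6.1}$$

**Theorem 6.1.** *Let $n\ge n_0$.*

*(i) Let $1\le N\le\exp(n^{1/3})$. There is a rank-based estimator $\check\theta$ such that*
$$\|\check\theta-\theta\|_2\le C\Big[(nN)^{-\alpha/(2\alpha+1)}+\{n\log(e+N/n^{2\alpha})\}^{-\alpha}\Big]$$
*whenever (C1) and (C3) hold and the effective number of sites is at least $N$.*

*(ii) Let $K$ be sufficiently large and $1\le p\le\exp(n^{1/3})$. Consider all distributions of $p$ independent pairs with continuous margins that satisfy (C1) and share an STDF of the form (6.1). Over this class,*
$$\inf_{\tilde\theta}\sup_PP\Big(|\tilde\theta-\theta|\ge c\big[(np)^{-\alpha/(2\alpha+1)}+\{n\log(ep)\}^{-\alpha}\big]\Big)\ge\frac14.$$

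The second term is the bias allowed by (C1) at exceedance probability $1/(n\log p)$. In this sense, pooling over $p$ sites reaches beyond the length of the record by only a factor $\log p$. In part (ii) the pairs share their STDF but, unlike in Theorem 5.2, they need not share their copula.

### 6.2. Brown–Resnick fields

Let $W$ be a centered Gaussian field on $\mathbb Z^2$ with $W_0=0$ and
$$\operatorname{Var}(W_s-W_{s'})=\Gamma(s-s')=\|A(s-s')\|_2^\xi,$$
where the norm is Euclidean, $A$ is invertible and $0<\xi<2$. Let $(E_i,W^{(i)})$ be the points of a Poisson process with intensity $\mu=e^{-E}dE\otimes\mathbb P(dW)$. The Brown–Resnick field of Kabluchko, Schlather and de Haan (2009) is
$$\max_i\{E_i+W^{(i)}_s-\Gamma(s)/2\},\qquad s\in\mathbb Z^2.$$
We observe it after an unknown strictly increasing transformation at each site.

Fix a lag $v\ne0$. Let $\mathcal I$ be any collection of $p$ pairs $\{s,s+v\}$, and take $a_I=1/p$ and $x=(1,1)$.

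**Theorem 6.2.** *Condition (C1) holds with $\alpha=1$, and (C2) holds for every $\beta$. With constants depending only on $A,\xi,v$, and for $t\le t_0$,*
$$cp\le N\le p,\qquad\sigma^2\ge c/p,\qquad\varepsilon_1\le C\{n^{-1/2}+(kp)^{-1/2}\}.$$

To see what this gives, let $p\le n^{2-\epsilon}$ and use the polynomial weights with $\beta>1+6/\epsilon$. Take $k=\lfloor(n^2/p)^{1/3}/\omega_n\rfloor$, where $\omega_n\le\log n$ tends to infinity arbitrarily slowly. Corollary 4.2 then yields asymptotically exact confidence intervals for the tail correlation at lag $v$, of length $O_{\mathbb P}(\omega_n^{1/2}(np)^{-1/3})$. With the same $k$, Proposition 3.2 shows that the ordinary estimator fails whenever $p\ge\sqrt n$.

## Appendix A: Proofs

Throughout, $B_r$ denotes the $r$th smallest of $\nu$ independent uniform variables. We use the standard facts
$$\mathbb EB_r^j=\prod_{s=0}^{j-1}\frac{r+s}{\nu+1+s},\qquad\|B_r-\mathbb EB_r\|_s\le C_s\frac{\sqrt r}\nu.\tag{A.1}$$
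Under (C2), let $P_I$ be the Taylor polynomial of $L_I$ at $x$ of degree $q$. Then
$$|L_I(y)-P_I(y)|\le C|y-x|^\beta,\qquad y\in[0,\infty)^m.\tag{A.2}$$
On $\mathcal U$ this is Taylor's theorem, and outside $\mathcal U$ it follows from $L_I(y)\le m|y|$. In the same way, the first-order Taylor remainder is at most $C|y-x|^2$ everywhere.

### A.1. Proofs for Section 3

The first lemma is the known tensorization property of (2.1). We include its short proof.

**Lemma A.1.** *If $T_I$ is a square-integrable function of $(X_{1,I},\dots,X_{n,I})$, then*
$$\operatorname{Var}\Big(\sum_Ia_IT_I\Big)\le N^{-1}\max_I\operatorname{Var}T_I.$$

*Proof.* Let $\Delta_{i,I}$ be the $i$th Doob martingale difference of $T_I$ with respect to the full observations. By independence, it is a function of $X_{1,I},\dots,X_{i,I}$. Given the first $i-1$ observations, it is therefore a centered function of $X_{i,I}$. Applying (2.1) conditionally gives
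$$\mathbb E\Big(\sum_Ia_I\Delta_{i,I}\Big)^2\le N^{-1}\sum_I|a_I|\,\mathbb E\Delta_{i,I}^2.$$
Now sum over $i$. ∎

For given weights, define the signed measures
$$Q_\ell=\sum_rw_\ell(r)\,\mathbb P(B_r/t\in\cdot\,),\qquad Q=Q_1\otimes\dots\otimes Q_m.$$
For $\mathbf r\in[\nu]^m$, write $w(\mathbf r)=\prod_\ell w_\ell(r_\ell)$.

**Lemma A.2.** *For any weights that sum to one,*
$$\mathbb E\check L_I=\int t^{-1}D_I(ty)\,dQ(y),\qquad
\operatorname{sd}(\check\tau)\le\frac C{k\sqrt N}\sum_{\mathbf r}|w(\mathbf r)|\Big(\sum_\ell r_\ell\Big)^{1/2}.$$

*Proof.* Let $\mathbb D_b$ be the empirical version of $D_I$ on the fold $\mathcal F_b$. Let $U=U(b,\mathbf r)$ be the vector whose $\ell$th coordinate is the $r_\ell$th smallest of the $V_{ij_\ell}$ with $i\in\mathcal F_{b+\ell}$. For $i\in\mathcal F_b$, almost surely, $R^{(\ell)}_{ij_\ell}\le r_\ell$ if and only if $V_{ij_\ell}<U_\ell$. Hence
$$\check L_I=\sum_{\mathbf r}w(\mathbf r)\,\frac1{m+1}\sum_{b=0}^mt^{-1}\mathbb D_b(U(b,\mathbf r)).\tag{A.3}$$
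The variables $U_1,\dots,U_m$ and $\mathbb D_b$ come from different folds and are independent. This gives the formula for the mean.

The function $D_I$ is 1-Lipschitz in each coordinate and satisfies $D_I(u)\le\sum_\ell u_\ell$. Therefore
$$\operatorname{Var}\mathbb D_b(U)\le\nu^{-1}\mathbb ED_I(U)+\operatorname{Var}D_I(U)\le C\nu^{-2}\sum_\ell r_\ell.$$
The bound on the standard deviation follows from Minkowski's inequality, $\nu t=k/(m+1)$ and Lemma A.1. ∎

*Proof of Theorem 3.1.* **The weights.** Put $Z_i=\sqrt k(B_{r_{\ell,i}}/t-x_\ell)$. By (A.1), the system (3.1) is equivalent to
$$\sum_{i=0}^qw_\ell(r_{\ell,i})\,\mathbb EZ_i^j=\mathbf 1(j=0),\qquad j=0,\dots,q.$$
As $k\to\infty$ and $t\to0$, the intermediate order statistic $Z_i$ converges in distribution to $\mathcal N((m+1)i,(m+1)x_\ell)$. By (A.1), all moments converge as well.

The $j$th moment of the limit is a monic polynomial of degree $j$ in $(m+1)i$. The limiting coefficient matrix is thus the product of a unit triangular matrix and a Vandermonde matrix, and it is invertible. Consequently, for suitable $k_0$ and $t_0$, the solution is unique and bounded by $C$.

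**The bias.** By (3.1), we have $\int P_I\,dQ=L_I(x)$. By (A.1),
$$\int|y-x|^\beta\,d|Q|\le Ck^{-\beta/2},\qquad\int|y|^{1+\alpha}\,d|Q|\le C.$$
The bias bound now follows from Lemma A.2, (C1) and (A.2).

**The remainder.** Fix $I$, $b$ and $\mathbf r$ with $w(\mathbf r)\ne0$, and write
$$t^{-1}\mathbb D_b(U)=t^{-1}(\mathbb D_b-D_I)(tx)+L_I(x)+\sum_\ell\partial_\ell L_I(x)(U_\ell/t-x_\ell)+A_1+A_2.$$
Here $A_1=t^{-1}\{(\mathbb D_b-D_I)(U)-(\mathbb D_b-D_I)(tx)\}$. The term $A_2$ is the difference between $t^{-1}D_I(U)$ and the first-order Taylor polynomial of $L_I$ evaluated at $U/t$.

Conditioning on $U$ gives
$$\mathbb EA_1^2\le\frac1{t^2\nu}\sum_\ell\mathbb E|U_\ell-tx_\ell|\le Ck^{-3/2}.$$
By (C1), (C2) and (A.1), we have $\|A_2\|_2\le C(t^\alpha+k^{-1})$. By Lemma B.1, $U_\ell/t-x_\ell$ equals
$$-\frac1{\nu t}\sum_{i\in\mathcal F_{b+\ell}}\{\mathbf 1(V_{ij_\ell}<tx_\ell)-tx_\ell\}$$
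up to a deterministic term and an error of $L^2$-norm at most $Ck^{-3/4}$.

As $b$ runs through the folds, so does $b+\ell$. The average over $b$ of the linear terms is therefore exactly $k^{-1}\sum_i\psi_I(V_i)$. Since the weights are bounded and sum to one, (A.3) gives
$$\operatorname{sd}\Big(\check L_I-k^{-1}\sum_i\psi_I(V_i)\Big)\le C(k^{-3/4}+t^\alpha).$$
Lemma A.1 completes the proof. ∎

*Proof of Proposition 3.2.* Let $U_1,U_2$ be the $k$th smallest values of the two $V$-coordinates among $n-1$ observations, and put $S=U/t$. Leaving out one observation gives $\mathbb E\hat L_I=t^{-1}\mathbb ED_I(U)$. Moreover, $\mathbb ES=(1,1)$.

By homogeneity, the Hessian of $L$ at $(1,1)$ annihilates the vector $(1,1)$. A second-order expansion therefore yields
$$\mathbb E\hat L_I-L(1,1)=\tfrac12\partial_{11}L(1,1)\,\mathbb E(S_1-S_2)^2+O(k^{-(\beta\wedge3)/2}+t^\alpha).$$
Let $Y_\ell$ count the values below $t$ in coordinate $\ell$ among these $n-1$ observations. Lemma B.1 shows that $S_1-S_2=(Y_2-Y_1)/\{(n-1)t\}$, up to an error of order $k^{-3/4}$ in $L^2$. Also,
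$$\mathbb E(Y_1-Y_2)^2=2(n-1)\{D_I(t,t)-t\}=2k\{1-\chi+o(1)\}.$$
This proves the expansion of the bias.

Deleting one observation changes the count $k\hat L_I$ by at most 2, and at most $2k$ deletions change it at all. The Efron–Stein inequality gives $\operatorname{Var}(k\hat L_I)\le8k$. The remaining claims follow from Lemma A.1 and Chebyshev's inequality. ∎

### A.2. Proofs for Section 4

*Proof of Theorem 4.1 and Corollary 4.2.* By Theorem 3.1, $\sqrt k(\check\tau-\tau)/\sigma$ equals the standardized sum $(\sigma\sqrt k)^{-1}\sum_i\psi(V_i)$ plus a remainder of $L^2$-norm at most $C\varepsilon_2/\sigma_0$. By the Berry–Esseen and Chebyshev inequalities, the Kolmogorov distance is at most
$$C\varepsilon_1+u+C(\varepsilon_2/\sigma_0)^2u^{-2}$$
for every $u>0$. Take $u=(\varepsilon_2/\sigma_0)^{2/3}$.

Passing to a batch leaves $t$, $\psi$ and $\sigma$ unchanged, and it changes $\varepsilon_1$ and $\varepsilon_2$ by bounded factors. The standardized batch estimates thus converge jointly to independent standard normal variables. The corollary follows by continuous mapping. ∎

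### A.3. Proofs for Section 5

*Proof of Theorem 5.1.* If $N\le N_*$, use the polynomial weights with $t=(nN)^{-1/(2\alpha+1)}$. Then $(kN)^{-1/2}=t^\alpha$ and $k^{-\beta/2}\le t^\alpha$. The claim follows from Theorem 3.1 and Lemma A.2.

Now let $N>N_*$. With a small constant $c_1\le1$, put
$$M=1+c_1\log(N/N_*),\qquad t=(nM)^{-\beta/(2\alpha+\beta)}.$$
Then $M\le2n^\zeta$ and $k\ge n^{4\zeta}/M$, so Lemma B.3 applies for $n\ge n_0$. Use its weights in each coordinate. Its bandwidth $h$ satisfies $h^\beta\asymp t^\alpha=(nM)^{-\gamma}$.

The integrand in Lemma A.2, extended by zero outside $[0,1/t]^m$, is bounded by $1/t$. For any fixed $j$, we may therefore replace $Q$ by the kernel $\prod_\ell\phi_h(y_\ell-x_\ell)$, restricted to $\mathcal U$, at a cost of $C_jt^{-1}(h^j+e^{-ck})$.

On $\mathcal U$, replacing the integrand by $P_I$ costs $C(t^\alpha+h^\beta)$, by (C1) and (A.2). Extending the integral of $P_I$ to $\mathbb R^m$ costs $C_jh^j$. The resulting integral equals $L_I(x)$, because all moments of $\phi$ of positive order vanish. Choosing $j$ large enough, we obtain
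$$|\mathbb E\check\tau-\tau|\le C(nM)^{-\gamma}.$$

For the variance, note that $(\sum_\ell r_\ell)^{1/2}\le\sqrt k\prod_\ell(1+r_\ell/k)$ and $n^{4\zeta}N_*=n^{2\gamma}$. Lemmas A.2 and B.3 give
$$\operatorname{sd}(\check\tau)\le\frac{Ce^{CM}}{\sqrt{kN}}\le Cn^{-\gamma}M^{1/2}\exp\Big(CM-\frac{M-1}{2c_1}\Big).$$
For small $c_1$, this is at most $C(nM)^{-\gamma}$. ∎

The lower bounds use Le Cam's argument in the following form. Suppose that the target equals $\tau_0+\delta$ almost surely under one prior and $\tau_0-\delta$ under another. If the two mixture distributions of the data are within total variation distance $1/2$, then every estimator has error at least $\delta$ with probability at least $1/4$ under some distribution in the model.

*Proof of Theorem 5.2.* We specify the distribution function of $(V_1,V_2)$ for one pair.

**Step 1: two copulas.** Let $R_0(u,v)=uv/\{2(u+v)\}$. Let $C_0$ have the symmetric density
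$$c_0(u,v)=\begin{cases}uv/(u+v)^3,&u,v\le1/2,\\2-(2u+1)^{-2},&u\le1/2<v,\\1/2,&u,v>1/2.\end{cases}$$
Integration shows that $C_0$ is a copula and that it equals $R_0$ on $[0,1/2]^2$.

Let $\eta(z)=\exp\{-z^2/(1-z^2)\}$ for $|z|<1$, and $\eta(z)=0$ otherwise. This bump function satisfies the standard bound $\sup|\eta^{(j)}|\le C^{j+1}(j!)^2$. Let $\eta_0:[0,\infty)\to[0,1]$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$.

For $t\le1/32$ and $h\le1$, put
$$b(v)=v\,\eta_0(v/t),\qquad g_s(z)=\eta(z+s)\cos(z/h),\qquad\Delta_s(u,v)=\delta\,b(v)\,g_s(\log(u/v)).$$
Here $0\le s\le1$ and $\delta\le c_1\min(h^\beta,t^\alpha)$, with $c_1$ a small constant. We have
$$\partial_{12}\Delta_s(u,v)=\frac\delta u\Big\{b'(v)g_s'(z)-\frac{b(v)}vg_s''(z)\Big\},\qquad z=\log(u/v).$$
This vanishes unless $v\le2t$, $u\le2et$ and $|z|\le2$. On that set, $c_0(u,v)\ge c/u$. Hence
$$|\partial_s^j\partial_{12}\Delta_s|\le\delta h^{-2}C^{j+1}(j!)^2\,c_0\,\mathbf 1(u\le8t),\qquad j\ge0.\tag{A.4}$$
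Since $\beta\ge2$, we have $\delta h^{-2}\le c_1$. Also, $\Delta_0$ vanishes on the boundary of the unit square. For small $c_1$, the functions
$$C_\pm=C_0\pm\Delta_0$$
are therefore copulas with densities at least $c_0/2$.

Their tail copulas are $R_\pm(u,v)=R_0(u,v)\pm\delta vg_0(\log(u/v))$, and their STDFs are $u+v-R_\pm$. Thus $\tau=7/4\mp\delta$. Condition (C1) follows from
$$|C_\pm-R_\pm|\le\mathbf 1(u\vee v>1/2)+\delta v\mathbf 1(v>t)\le C(u\vee v)^{1+\alpha}.$$
On $\mathcal U$, the derivatives of $R_\pm-R_0$ of order $j\le q+1$ are bounded by $Ch^{\beta-j}$. The increments of those of order $q$ over a distance $\rho$ are then at most
$$C\min(h^{\beta-q},\,h^{\beta-q-1}\rho)\le C\rho^{\beta-q}.$$
So (C2) holds for large $K$.

**Step 2: the first term.** Take $h=1$, $t=(np)^{-1/(2\alpha+1)}$ and $\delta=c_1t^\alpha$, and keep the margins fixed. By (A.4), the $\chi^2$-divergence between $C_+$ and $C_-$ is at most $C\delta^2t$. Since $np\delta^2t=c_1^2$, the two distributions of the $np$ observed pairs are within total variation distance $1/2$ for small $c_1$. This gives the first term.

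**Step 3: exchanging the copulas through a margin.** For the second term, put
$$J=\lceil\log(2p)\rceil,\qquad t=(nJ)^{-\beta/(2\alpha+\beta)},\qquad h=c_2(kJ)^{-1/2},\qquad\delta=c_1h^\beta,$$
where $k=nt$ and $c_2\le1$ is a small constant. Then $h^\beta=c_2^\beta t^\alpha$, so $\delta\asymp(nJ)^{-\gamma}$. Also,
$$J^3/k=J^{3+\beta/(2\alpha+\beta)}n^{-4\zeta}\to0$$
uniformly over the permitted values of $p$.

Let $T_s(u)=u\exp\{s\eta_0(u/(8t))\}$. For $0\le s\le s_0$, with $s_0$ a small absolute constant, this is an increasing bijection of $[0,1]$. It equals $e^su$ for $u\le8t$ and $u$ for $u\ge16t$. Define
$$H_s(u,v)=C_0(T_s(u),v)+\Delta_s(u,v).$$
If $s=j\pi h$ for an integer $j$, then $\cos((z+s)/h)=(-1)^j\cos(z/h)$. It follows that $\Delta_0(T_s(u),v)=(-1)^j\Delta_s(u,v)$, where both sides vanish for $u>8t$. Hence
$$H_{j\pi h}(u,v)=\begin{cases}C_+(T_{j\pi h}(u),v),&j\text{ even},\\C_-(T_{j\pi h}(u),v),&j\text{ odd}.\end{cases}\tag{A.5}$$
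Thus, if $Y\sim H_{j\pi h}$ and $X=-Y$, then $(V_1,V_2)$ has distribution $C_+$ or $C_-$ according to the parity of $j$. We use $0\le j\le J$. This is permitted because $J\pi h\to0$.

**Step 4: the family $H_s$ varies slowly.** The density of $H_s$ is
$$f_s(u,v)=c_0(T_s(u),v)\,T_s'(u)+\partial_{12}\Delta_s(u,v).$$
It does not depend on $s$ for $u>16t$.

For $u\le16t$, the explicit formulas show that the first term extends analytically in $s$ to a disc of fixed radius around zero, where its modulus is at most $Cc_0(u,v)$. Indeed, $|\omega u+v|\ge(u+v)/2$ for complex $\omega$ near one. For small real $s$, the first term is also at least $c_0(u,v)/C$.

Decreasing $s_0$ and $c_1$ if necessary, Cauchy's estimates and (A.4) show that $f_s$ is a probability density and that
$$|\partial_s^jf_s|\le C^j(j!)^2f_s\,\mathbf 1(u\le16t),\qquad j\ge1,\quad0\le s\le s_0.\tag{A.6}$$

Fix $s$. For complex $\omega$, put
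$$A_\omega=\sum_{j=1}^J\frac{\omega^j}{j!}\,\frac{\partial_s^jf_s}{f_s}.$$
This function has mean zero under $f_s$. Let $|\omega|=\sqrt{J/k}$. Since $j!\le J^{j-1}$ for $j\le J$, and $J|\omega|\to0$, the bound (A.6) gives $|A_\omega|\le C|\omega|\mathbf 1(u\le16t)$. The event $\{u\le16t\}$ has probability $16t$. For independent $Y_1,\dots,Y_n$ with density $f_s$, we obtain
$$\mathbb E\Big|\prod_{i=1}^n\{1+A_\omega(Y_i)\}\Big|^2\le(1+Ct|\omega|^2)^n\le e^{CJ}.$$
The coefficient of $\omega^J$ in this product is $\partial_s^Jf_s^{\otimes n}/(J!\,f_s^{\otimes n})$. Cauchy's integral formula now yields
$$\|\partial_s^Jf_s^{\otimes n}\|\le J!\,(k/J)^{J/2}e^{CJ}\le(C\sqrt{kJ})^J.\tag{A.7}$$
The constant here does not depend on $c_2$.

**Step 5: the priors.** Independently for each pair, draw $j$ from the binomial distribution with parameters $J$ and $1/2$, and give the pair the distribution in (A.5). Under the first prior, condition $j$ to be even. Under the second, condition it to be odd. All pairs then have the same copula, so both priors are supported on $\mathcal P_p$.

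For one pair, the difference of the two mixtures is a finite difference of order $J$. By (A.7), and for small $c_2$,
$$\Big\|2^{1-J}\sum_{j=0}^J(-1)^j\binom Jjf_{j\pi h}^{\otimes n}\Big\|\le2^{1-J}(\pi h)^J(C\sqrt{kJ})^J\le2e^{-J}.$$
For all $p$ pairs together, the total variation distance is at most $pe^{-J}\le1/2$. This gives the second term. The larger of the two terms is at least half their sum, which completes the proof. ∎

*Proof of Proposition 5.3.* Estimate $L_I(x)$ by $k^{-1}\sum_i\mathbf 1(\exists\ell:V_{ij_\ell}<tx_\ell)$. The pooled estimator has bias at most $Kt^\alpha$ and variance at most $m/(ntN)$. Take $t=(nN)^{-1/(2\alpha+1)}$. The lower bound is Step 2 above, which keeps the margins fixed and places no restriction on $p$. ∎

### A.4. Proofs for Section 6

*Proof of Theorem 6.1(i).* We shall choose weights such that $Q$ equals, or is very close to, a probability measure $Q^\circ$ on $[0,1/t]^m$ with
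$$Q^\circ(\mathcal U)\ge c,\qquad\int|y|^{1+\alpha}\,dQ^\circ\le C.\tag{A.8}$$
By (C3), the map $\varphi(\theta)=\int L(y;\theta)\,dQ^\circ(y)$ then has an inverse with Lipschitz constant at most $C$. Extend the inverse to a Lipschitz function on $\mathbb R$ and put $\check\theta=\varphi^{-1}(\check\tau)$. By Lemma A.2 and (C1),
$$\|\check\theta-\theta\|_2\le C\{t^\alpha+t^{-1}\|Q-Q^\circ\|+\operatorname{sd}(\check\tau)\}.\tag{A.9}$$

Suppose first that $N\le n^{2\alpha}$. Take $t=(nN)^{-1/(2\alpha+1)}$, so that $k\ge1$. Let $w_\ell$ be the point mass at $\lceil\nu tx_\ell\rceil$, and let $Q^\circ=Q$. The moment bound in (A.8) follows from (A.1). For large $k$, so does the bound on $Q(\mathcal U)$. For bounded $k$, the latter holds because the product of the rescaled beta densities is bounded below on $\mathcal U$. Lemma A.2 gives $\operatorname{sd}(\check\tau)\le C(kN)^{-1/2}=Ct^\alpha$, as required.

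Now let $N>n^{2\alpha}$. Put $M=1+c_1\log(N/n^{2\alpha})$ and $t=4/(\nu M)$. Fix an integer $s>\alpha+2$ and let
$$\Psi(y)=\Big(\frac{\sin\sqrt y}{\sqrt y}\Big)^{2s}=\sum_{r\ge0}\Psi_ry^r.$$
The function $(\sin z/z)^{2s}$ is the characteristic function of a variable bounded by $2s$. Hence $|\Psi_r|\le(2s)^{2r}/(2r)!$.

Let $Q^\circ$ have independent coordinates with density proportional to $\Psi(y)e^{-y/M}$ on $[0,1/t]$. It satisfies (A.8), uniformly in $M\ge1$. In the notation of Lemma B.2, we have $\lambda=1/M$ and
$$\Psi(y)e^{-y/M}=\sum_r\Psi_rM^{r+1}r!\,p_r(y),\qquad\sum_r(r+1)|\Psi_r|M^{r+1}r!\le Ce^{CM}.$$
Apply Lemma B.2 with $A=\infty$ to each term. Then adjust $w_\ell(1)$ so that the weights sum to one. This gives
$$\sum_rr|w_\ell(r)|\le Ce^{CM},\qquad\|Q-Q^\circ\|\le Ce^{CM-cn}.$$
Since $1/k\asymp M$, Lemma A.2 yields
$$\operatorname{sd}(\check\tau)\le CMe^{CM}N^{-1/2}=CMn^{-\alpha}\exp\Big(CM-\frac{M-1}{2c_1}\Big).$$
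For small $c_1$, all three terms in (A.9) are at most $C(nM)^{-\alpha}$. ∎

*Proof of Theorem 6.1(ii).* **Step 1: layered distributions.** Consider a finite word of signs $e_1\cdots e_S$, together with lengths $u_1,\dots,u_S\ge0$ whose sum is at most one. Put $u_0=1-\sum_{i\ge1}u_i$, $e_0=0$ and $\theta_i=1/2+e_i\delta$, where $\delta\le1/4$. Generate $Y$ as follows.

1. Draw a layer $i$ with probability $u_i$, and draw $Z$ uniformly from $[-i,1-i]$.
2. With probability $\theta_i/(2-\theta_i)$, put $Y=(Z,Z)$.
3. Otherwise, set a coordinate chosen by a fair coin equal to $Z$, and draw the other uniformly from $[1,2]$.

Let $X=-Y$, whose margins are continuous. Each coordinate of $Y$ falls in $[-i,1-i]$ with probability at least $u_i/2$. Given that it does, the two coordinates coincide with probability $\theta_i$. Therefore, for $v_1,v_2\le1/2$,
$$\mathbb P(V_1<v_1,V_2<v_2)=\int_0^{v_1\wedge v_2}\vartheta(z)\,dz,$$
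where $|\vartheta-1/2|\le\delta$ and $\vartheta=\theta_S$ on $(0,u_S/2)$.

If $u_S\ge t$ and $\delta\le t^\alpha$, it follows that the STDF is (6.1) with $\theta=\theta_S$, and that (C1) holds for large $K$. Note also that a last layer of length zero can be deleted without changing the distribution.

For the first term, take $S=1$, $u_1=t=(np)^{-1/(2\alpha+1)}$ and $\delta=ct^\alpha$. The two choices of $e_1$ give distributions with $\chi^2$-divergence at most $C\delta^2t$. We conclude as in Step 2 of the proof of Theorem 5.2.

**Step 2: hiding the last layer.** Put
$$J=\lceil\log(8p)\rceil,\qquad T=\frac J{2e^2n},\qquad t=\frac T{10J^2},\qquad\delta=t^\alpha\asymp(nJ)^{-\alpha}.$$
For polynomials $P$ of degree at most $J$, Markov's inequality states that
$$\sup_{[0,T]}|P'|\le2J^2T^{-1}\sup_{[0,T]}|P|.$$
It implies $|P(0)|\le\frac54\sup_{[t,T]}|P|$.

By the Hahn–Banach and Riesz theorems, there is a signed measure $\varsigma$ on $[t,T]$, of norm at most $5/4$, whose moments up to order $J$ agree with those of the point mass $\delta_0$ at zero. Its negative part $\varsigma^-$ has mass at most $1/8$. Choose a probability measure $\Pi$ on $[t,T]$ with $\Pi\ge3\varsigma^-$. Then
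$$\Pi^*=\tfrac34\varsigma+\tfrac14\Pi$$
is a probability measure on $[t,T]$. Its first $J$ moments agree with those of $\Pi'=\frac34\delta_0+\frac14\Pi$.

**Step 3: the priors.** For a sign $e$, let $\mathcal W_e$ be the set of finite words whose terminal run of letters $e$ has even length, possibly zero. Every word has exactly one of the forms $\omega$ or $\omega e$ with $\omega\in\mathcal W_e$. The sum of $3^{-|\omega|}$ over all words is 3, so the sum over $\mathcal W_e$ is $9/4$.

Under the prior for the sign $e$, draw $\omega\in\mathcal W_e$ with probability $\frac49\,3^{-|\omega|}$. Give its letters independent lengths with law $\Pi$. Then append the letter $e$, with a length drawn from $\Pi^*$.

Suppose that $\Pi^*$ is replaced by $\Pi'$ and that an empty last layer is deleted. Then every word $\omega$ has probability $3^{-|\omega|-1}$, and all lengths are independent with law $\Pi$. *This modified prior does not depend on $e$.*

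To keep the total length below one, condition on $|\omega|\le3J$ before the last letter is appended. The excluded event has probability at most $(2/3)^{3J}\le e^{-J}$, and $(3J+1)T\le1$ for $n\ge n_0$. After this conditioning, the two modified priors are within total variation distance $2e^{-J}$. The two unmodified priors are supported on the model, with $\theta=1/2+e\delta$.

**Step 4: comparing the mixtures.** Given the word and all other lengths, the law of one observation is affine in the last length $u\in[0,T]$, with derivative of norm at most 2. The $J$th derivative of its $n$-fold product therefore has norm at most $(2n)^J$. So the product differs from a polynomial in $u$ of degree less than $J$ by at most $(2nT)^J/J!\le e^{-J}$ in norm.

By moment matching, replacing $\Pi^*$ by $\Pi'$ moves the mixture by at most $e^{-J}$ in total variation distance. The two mixtures for one pair are thus within distance $4e^{-J}$. Draw from the priors independently across pairs. The distance for the full data is at most $4pe^{-J}\le1/2$, which gives the second term. ∎

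*Proof of Theorem 6.2.* By max-stability,
$$D_I(u)=1-\exp\{-L_I(-\log(1-u_1),-\log(1-u_2))\}.$$
This gives (C1) with $\alpha=1$. All pairs have the same Hüsler–Reiss STDF, which is smooth on $(0,\infty)^2$, so (C2) holds. Below, we write $y_s=E+W_s-\Gamma(s)/2$ for a point $(E,W)$.

**The effective number of sites.** Let $I=\{s,s+v\}$ and $I'=\{s',s'+v\}$. Let $Z$ be the residual from regressing $W_{s'}-W_s$ on the increments $W_{s+v}-W_s$ and $W_{s'+v}-W_{s'}$. Then $Z$ is independent of both increments, and $\operatorname{Cov}(Z,W_{s'}-W_s)=\operatorname{Var}Z$.

Let $F\ge0$ be a function of $y_I$. Substituting $y_s$ for $E$ tilts the Gaussian law by $e^{W_s-\Gamma(s)/2}$, which shifts means and preserves covariances. Hence
$$\int Fe^{\pm Z/2}\,d\mu=\exp\{\pm\tfrac12\operatorname{Cov}(Z,W_s)+\tfrac18\operatorname{Var}Z\}\int F\,d\mu.$$
The same formula holds for $I'$, with $s'$ in place of $s$.

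Let $F_r$ and $F_r'$ be square-integrable functions of $r$ points that depend on these points only through $y_I$ and $y_{I'}$, respectively. The Cauchy–Schwarz inequality, with weights $e^{\pm Z/2}$ in each argument, gives
$$|\langle F_r,F'_r\rangle_{L^2(\mu^r)}|\le e^{-r\operatorname{Var}Z/8}\,\|F_r\|_{L^2(\mu^r)}\|F'_r\|_{L^2(\mu^r)}.$$
By the Fock space isometry (Last and Penrose, 2011), the covariance of two square-integrable Poisson functionals is $\sum_{r\ge1}\langle F_r,F_r'\rangle/r!$, where $F_r$ and $F_r'$ are their expected $r$th-order add-one differences. For functions of $X_I$ and $X_{I'}$, these kernels have the form just considered. Therefore $\rho_{II'}\le e^{-\operatorname{Var}Z/8}$.

Let $\varrho=|s-s'|$ be large. The covariance between $W_{s'}-W_s$ and either increment is $O(1+\varrho^{\xi-1})$. The covariance between the two increments is $O(\varrho^{\xi-2})$. Thus
$$\operatorname{Var}Z\ge c\varrho^\xi-C(1+\varrho^{2\xi-2})\ge c'\varrho^\xi.$$
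It follows that $\sum_{I'}\rho_{II'}\le C$, and (2.2) gives $N\ge cp$.

**The fourth moment.** Put $t'=-\log(1-t)$. For a nonempty set $S$ of observed sites, consider the points that satisfy $y_s>-\log t'$ at the observed sites in $S$ and at no others. Let $\mu_S$ be their intensity, and let $\epsilon_S$ indicate that at least one such point occurs. The $\epsilon_S$ are independent, and $\mathbb E\epsilon_S\le\mu_S$.

The centered variable $p\psi$ is a function of the $\epsilon_S$. It changes by at most $C|S|$ when $\epsilon_S$ is flipped. Its martingale differences are therefore bounded by $C|S|\,|\epsilon_S-\mathbb E\epsilon_S|$. Moreover,
$$\sum_{S\ni s,s'}\mu_S=2t'\{1-\Phi(\sqrt{\Gamma(s-s')}/2)\}\le t'e^{-\Gamma(s-s')/8}.$$
Expand $|S|^4$ as a sum over quadruples of sites, and apply this bound to the most distant pair in each quadruple. This gives $\sum_S|S|^4\mu_S\le Cpt$. The martingale Rosenthal inequality then yields
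$$\mathbb E(p\psi)^4\le C\{(pt)^2+pt\}.$$

**The variance.** By the Borel–Cantelli lemma, $y_s\to-\infty$ as $|s|\to\infty$. So almost every path has a unique maximizing site, with a positive gap to its second largest value. The intensity measure of the paths is shift invariant (Kabluchko, Schlather and de Haan, 2009). Integrating over $E$, we conclude that
$$\mu\Big(y_0>0\ge\sup_{s\ne0}y_s\Big)>0.$$
By homogeneity, $ct\le\mu_{\{s\}}\le t'$ for every observed site $s$.

Each site belongs to one or two pairs in $\mathcal I$, and $\partial_\ell L_I(1,1)=1-\chi/2$ with $\chi>0$. With probability at least $1-3t$, the indicators other than $\epsilon_{\{s\}}$ produce no exceedance at $s$ or at its partners. On this event, switching $\epsilon_{\{s\}}$ from zero to one increases $p\psi$ by at least $\chi/2$. Otherwise it changes $p\psi$ by at most 2. For small $t$, the mean increase is thus at least $\chi/4$.

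Projecting on the independent variables $\epsilon_{\{s\}}$ gives
$$\operatorname{Var}(p\psi)\ge\sum_s\operatorname{Var}\mathbb E[p\psi\mid\epsilon_{\{s\}}]\ge cpt.$$
Hence $\sigma^2\ge c/p$. Finally,
$$\varepsilon_1^2\le\frac{\mathbb E\psi^4}{n(\operatorname{Var}\psi)^2}\le C\Big(\frac1n+\frac1{kp}\Big).\qquad∎$$

## Appendix B: Auxiliary results

The first lemma is a mean-square form of the Bahadur representation.

**Lemma B.1.** *Let $Y$ be the number of the $\nu$ uniform variables that are smaller than $u$. If $20\le r\le\nu/2$ and $|r-\nu u|\le A\sqrt r$, then*
$$\|\nu(B_r-u)-(r-Y)\|_2\le C_Ar^{1/4}.$$

*Proof.* Condition on $B=B_r$. If $B>u$, then $r-1-Y$ is binomial with parameters $r-1$ and $(B-u)/B$. If $B<u$, then $Y-r$ is binomial with parameters $\nu-r$ and $(u-B)/(1-B)$.

In both cases the binomial variable has mean $\Lambda|B-u|$, and its variance is at most its mean. Here $\Lambda=(r-1)/B$ in the first case and $\Lambda=(\nu-r)/(1-B)$ in the second.

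The beta integral gives $\|1/B\|_8\le C\nu/r$ and $\|1/(1-B)\|_8\le C$. Together with (A.1), this implies
$$\|\Lambda-\nu\|_4\le C\nu/\sqrt r,\qquad\|B-u\|_4\le C_A\sqrt r/\nu.$$
Hence $\|(\Lambda-\nu)(B-u)\|_2\le C_A$ and $\mathbb E[\Lambda|B-u|]\le C_A\sqrt r$, which proves the claim. ∎

For the remaining two lemmas, put $\lambda=\nu t/4$ and
$$p_r(y)=\lambda e^{-\lambda y}(\lambda y)^r/r!,\qquad y\ge0.$$

**Lemma B.2.** *Let $r\ge0$ be an integer and $A\in[0,\infty]$. There are numbers $v_r(1),\dots,v_r(\nu)\ge0$ with*
$$\sum_sv_r(s)\le1,\qquad\sum_ss\,v_r(s)\le8(r+1),$$
*such that $\sum_sv_r(s)\,\mathbb P(B_s/t\in\cdot\,)$ is within $e^{-c\nu}$ in norm of the measure on $[0,1/t]$ with density $p_r(y)\,\mathbb P(\mathrm{Poi}(\lambda y)\le A)$.*

*Proof.* Take an infinite sequence of independent uniform variables and an independent $\nu'\sim\mathrm{Poi}(\nu/2)$. Color each of the first $\nu'$ variables red or blue by a fair coin. The two colors form independent Poisson processes of rate $\nu/4$ on $[0,1]$.

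Let $\mathcal E$ be the event that an $(r+1)$th smallest red point $U$ exists and has at most $A$ blue points below it. On $\mathcal E$, the variable $U/t$ has the stated subprobability density.

On $\mathcal E\cap\{\nu'\le\nu\}$, let $S$ be the rank of $U$ among the first $\nu$ variables. This event and $S$ depend only on $\nu'$, the colors and the ranks of the first $\nu$ variables. They are therefore independent of the order statistics of those variables. Put
$$v_r(s)=\mathbb P(\mathcal E,\ \nu'\le\nu,\ S=s).$$
The error in norm is at most $\mathbb P(\nu'>\nu)\le e^{-c\nu}$. Finally,
$$\sum_s\frac{s\,v_r(s)}{\nu+1}\le\mathbb E[U;\mathcal E]\le\frac{4(r+1)}\nu.\qquad∎$$

Fix a real, even Schwartz function $\phi$ whose Fourier transform $\hat\phi$ is supported in $[-1,1]$ and equals one near zero. Write $\phi_h=h^{-1}\phi(\cdot/h)$. The last lemma shows that signed weights can improve the natural resolution $k^{-1/2}$ of ranks by a factor $\sqrt M$, at a cost that is exponential in $M$.

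**Lemma B.3.** *Let $t\le1/3$, $1\le M\le c\lambda$ with $c$ sufficiently small, and $h=(\lambda M)^{-1/2}$. There are weights $w_\ell$, summing to one, such that for every $j\ge1$,*
$$\sum_r(1+r/k)|w_\ell(r)|\le Ce^{CM},\qquad\|Q_\ell-\phi_h(\cdot-x_\ell)\|\le C_jh^j+Ce^{-ck}.$$

*Proof.* Put $H=h\lambda=\sqrt{\lambda/M}$. We may assume that $H^2\ge2$. Fourier inversion and the identity $\sum_r(1+i\omega/\lambda)^rp_r(y)=\lambda e^{i\omega y}$ give, for $y\ge0$,
$$\phi_h(y-x_\ell)=\sum_{r\ge0}d_rp_r(y),\qquad d_r=\frac1{2\pi H}\int_{-1}^1\hat\phi(\omega)e^{-i\omega\lambda x_\ell/H}\Big(1+\frac{i\omega}H\Big)^rd\omega.$$
The coefficients $d_r$ are real, and $|d_r|\le Ce^{r/(2H^2)}\le Ce^{r/4}$.

For $r\le8\lambda$, write $(1+i\omega/H)^r=\exp\{i\omega r/H+\Omega(\omega)\}$. Then $\Omega(0)=\Omega'(0)=0$ and $|\Omega''|\le r/H^2\le8M$. Two integrations by parts give
$$|d_r|\le Ce^{CM}H^{-1}\big(1+|r-\lambda x_\ell|/H\big)^{-2}.$$
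Consequently, $\sum_{r\le8\lambda}|d_r|\le Ce^{CM}$.

For $y\le3$, the remaining terms are negligible. Indeed, with $Y\sim\mathrm{Poi}(\lambda y)$,
$$\sum_{r>8\lambda}|d_r|p_r(y)\le C\lambda e^{-6\lambda}\,\mathbb Ee^Y\le C\lambda e^{\{3(e-1)-6\}\lambda}\le Ce^{-c\lambda}.$$

Let $\kappa(y)=\mathbb P(\mathrm{Poi}(\lambda y)\le2\lambda)$. By Chernoff's bound, $1-\kappa\le e^{-c\lambda}$ on $[0,3/2]$ and $\kappa\le e^{-c\lambda}$ on $[3,\infty)$. The integral of $|\phi_h(\cdot-x_\ell)|$ outside $[0,3/2]$ is at most $C_jh^j$. These bounds show that
$$\Big\|\mathbf 1_{[0,1/t]}\,\kappa\sum_{r\le8\lambda}d_rp_r-\phi_h(\cdot-x_\ell)\Big\|\le C_jh^j+Ce^{CM-c\lambda}.$$

Now take $w_\ell=\sum_{r\le8\lambda}d_rv_r$, with $v_r$ from Lemma B.2 for $A=2\lambda$. Both asserted bounds hold if $M/\lambda$ is small enough. Since $\phi$ integrates to one, the sum of the weights differs from one by at most the error in norm. Correcting $w_\ell(1)$ by this difference preserves both bounds. ∎
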